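\documentclass[pre,twocolumn,floatfix]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Forecasting the time of landslide failure from communities in wrapped satellite data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A creeping hillslope is hardest to measure from orbit when it is most dangerous. Radar interferometry (InSAR) records displacement only modulo half a wavelength, and an accelerating slide can move many wavelengths between passes. Multilayer community detection has located a landslide and signaled rising risk from manually corrected data, but it gives no range of dates. We study a model in which each slide has an unknown spatial pattern and an unknown speed history, observed through Gaussian noise. We replace community persistence by a new measure, phase persistence, computed from one map of slow creep and the later wrapped phases. For a community of $n$ nodes, we prove that every displacement can be recovered in real time when the prediction noise is below $1/\sqrt{8\ln n}$ cycles, and that the community's next displacement remains measurable up to $\sqrt{\ln n}/(2\pi)$ cycles. Both thresholds are sharp. At any fixed noise level $\sigma$, the slide can be followed without unwrapping through a speed-up of $n^{c/\sigma^2}$, and for $\sigma\ge1/4$ only the constant $c$ can be improved. Under a perturbed power law of acceleration, we obtain a confidence set for the failure time that asymptotically matches the best possible from noise-free, unwrapped data. The results are theoretical and have not been tested on field data.
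\end{abstract}

\maketitle

\section{Introduction}

A landslide forecast should say where a slope will fail and when. The second question is usually answered by fitting the velocity to a power of the time remaining \cite{fukuzono,voight,intrieri}. Interferometric synthetic aperture radar (InSAR) can supply such velocities over wide areas \cite{carla}. However, it measures a phase, and the missing number of whole cycles must be restored by \textit{unwrapping}. For a single patch of ground, this is ambiguous once the motion between passes exceeds a quarter of a wavelength. This aliasing is a recognized obstacle to forecasting from orbit \cite{manconi}.

Our goal is a network method that works beyond this limit and returns both a location and a range of dates, with guarantees. We also determine how much noise such a method can tolerate.

\subsection{Motivating site: Mud Creek}

Desai, Fazelpour, Handwerger, and Daniels \cite{desai} built a multilayer network from InSAR and slope data around the 2017 Mud Creek landslide in California. The slide appeared as a community about 400 days before it failed. Their measure of community persistence rose about 56 days before the failure, and the method was later applied across the Big Sur coast \cite{desai2}.

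Reference \cite{desai} leaves three problems open. The signal does not yield a range of days. The input was corrected by hand and still underestimates the final motion, which exceeded 10~m in about two months \cite{handwerger,warrick}. Finally, it is not known what data resolution such forecasts require. We address all three within an explicit model.

\subsection{Comparing to other methods}

Recent studies detect failure zones from displacement records \cite{liu}, or extract creeping areas and precursors from interferograms without unwrapping them \cite{zhang,dini}. Others forecast the failure time from a record that is already available \cite{bevilacqua,lei}. To our knowledge, none gives a guaranteed forecast from aliased phases.

Several of our ingredients are established. Subtracting a rescaled deformation map is a known aid to unwrapping \cite{lopez,handwerger15}. So are integer combinations of interferograms \cite{massonnet} and the maximization of phase coherence \cite{ferretti}. Sequential rounding of ambiguities is standard in satellite navigation \cite{teunissen}.

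The closest mathematical work is that of Romanov and Ordentlich on Gaussian vectors observed modulo a constant \cite{ro1,ro2}. In Ref.~\cite{ro2}, they estimate a rank-one signal in dimension $L$ for most directions, provided that the modulus exceeds a large multiple of $\sigma\sqrt{\ln L}$. They also show that this order is necessary for unwrapping. A speed history is not a random direction, and it must be estimated as the data arrive. Using one unwrapped reference map, we treat every history of limited growth, find thresholds with sharp constants, and allow noise levels at which unwrapping is impossible.

\subsection{Networks}

In Ref.~\cite{desai}, consecutive layers are coupled by a constant that rewards nodes for keeping their community labels. We instead couple layers by a vector of coefficients, chosen so that the motion of a whole community cancels. Different nodes of a slide move at different rates, so they act like the scales of a vernier. Each phase is ambiguous, but only one choice of the community's speed fits them all.

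\section{Data Assimilation}

\subsection{InSAR}

We measure time in satellite passes and line-of-sight displacement in \textit{cycles}. One cycle is half a wavelength, about 2.8~cm for Sentinel-1. The displacement of node $i$ in layer $\ell=0,\dots,L$, including noise, is modeled as
\begin{equation}
z_{i\ell}=a_i g_\ell+\sigma\xi_{i\ell}. \label{eq:model}
\end{equation}
The $\xi_{i\ell}$ are independent standard Gaussians and $\sigma$ is known. On stable ground $a_i=0$. Each slide has its own unknown \textit{pattern} $a_i>0$ and unknown \textit{history} $g_\ell>0$, with the sign convention chosen separately for each slide.

Layer $0$ is an unwrapped reference map of slow creep. For example, the sum of $\ell_0$ early maps divided by $\sqrt{\ell_0}$ has the form of Eq.~\eqref{eq:model}. In all later layers we observe only
\begin{equation}
y_{i\ell}=z_{i\ell}\bmod 1 .
\end{equation}

\subsection{Defining the multilayer network}

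The nodes form a planar mesh with $N$ nodes and edge set $E$. Consider one slide, with $n$ nodes. Angle brackets denote an average over these nodes, and $|\cdot|$ is the Euclidean norm. We write $z_i$, $\xi_i$, and $g$ for vectors indexed by layers, and define the spectrum of the pattern by
\begin{equation}
F(d)=\langle e^{2\pi\ii d a_i}\rangle .
\end{equation}
All parameters may depend on $n\to\infty$, except for a fixed $\eps\in(0,1)$. ``With high probability'' (w.h.p.) means with probability tending to one. We make three assumptions.

\smallskip
\noindent(A1) Each slide is connected, no edge joins two slides, and $g_0\ge4\sigma\sqrt{\ln N}$.

\smallskip
\noindent(A2) On the slide, $1\le a_i\le\alpha$, and
\[
|F(d)|\le1-\kappa\min(d^2,1)\quad\text{for }|d|\le D,
\]
where $D=|g|\sqrt{\ln n}/\sigma$.

\smallskip
\noindent(A3) The numbers $\alpha$, $1/\kappa$, $L$, $\ln D$, and $1/\min_\ell g_\ell$ are at most $n^{o(1)}$.
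\smallskip

Speed enters (A3) only through a logarithm, so the slide may move faster than any power of $n$. Assumption (A2) says that the nodes do not all move alike, which can result from internal strain or from uneven terrain. Some such condition is needed: if all $a_i=1$, then $g_\ell$ and $g_\ell+1$ produce identical data.

Our positive results hold for every pattern satisfying (A2). Our impossibility results use \textit{Gaussian patterns}, in which the $a_i$ are independent, with unit variance and mean $1+2\sqrt{\ln n}$. These lie in the same class.

\begin{lemma}\label{lem:pattern}
If $\ln D\le n^{o(1)}$, a Gaussian pattern satisfies (A2) w.h.p., with $\alpha=1+4\sqrt{\ln n}$ and $\kappa=\alpha^{-2}$.
\end{lemma}

\begin{proof}
W.h.p., all $a_i$ lie in $[1,\alpha]$ and their empirical variance is at least $1/2$. For $|d|\le1/(2\alpha)$, the bound $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ gives
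\[
1-|F(d)|^2=\frac1{n^2}\sum_{i,j}\big[1-\cos2\pi d(a_i-a_j)\big]\ge8d^2 .
\]
Hence $1-|F(d)|\ge4d^2$ in this range.

For larger $|d|$, we have $|\mathbb EF(d)|=e^{-2\pi^2d^2}\le1-2/\alpha^2$. Both $F$ and $\mathbb EF$ are $2\pi\alpha$-Lipschitz. Hoeffding's inequality on a grid of spacing $1/n$ therefore gives $|F-\mathbb EF|\le n^{-1/2+o(1)}\le\alpha^{-2}$ throughout $[-D,D]$, w.h.p.
\end{proof}

\section{Network Analysis}

\subsection{Community detection}

We first explain why a new measure is needed. In Ref.~\cite{desai}, the weight $A_{ij\ell}$ of an edge is its slope times the absolute mean velocity of its endpoints. Labels $c_{i\ell}$ are chosen to maximize the multilayer modularity with a geographical null model \cite{mucha,bassett}. Up to normalization, this is
\begin{align}
Q={}&\sum_\ell\sum_{ij\in E}(A_{ij\ell}-\gamma\bar A_\ell)\,\delta(c_{i\ell},c_{j\ell})\nonumber\\
&+\omega\sum_{i,\ell}\delta(c_{i\ell},c_{i,\ell+1}),
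\end{align}
where $\bar A_\ell$ is the mean edge weight in layer $\ell$. Community persistence is $\Pi_\ell=N^{-1}\sum_c|c_{\ell-1}\cap c_\ell|/|c_\ell|$, where $c_\ell$ is the set of nodes labeled $c$ in layer $\ell$.

\begin{proposition}\label{prop:blind}
Suppose that there is one slide, observed without noise or wrapping, and that $\omega>0$. Then the set of maximizers of $Q$ does not depend on $g$, and $\Pi_\ell$ is constant in time for each of them.
\end{proposition}

\begin{proof}
The intralayer term for layer $\ell$ is $g_\ell$ times a function of that layer's partition, and this function is the same for all $\ell$. Repeating one of its maximizers in every layer maximizes all intralayer terms and the interlayer term simultaneously. Every maximizer of $Q$ must therefore do the same. Its labels never change, so $\Pi_\ell$ equals the number of communities divided by $N$.
\end{proof}

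Thus even unbounded acceleration need not change $\Pi_\ell$. This does not contradict the rise seen at Mud Creek, where the surrounding communities were breaking apart \cite{desai}. It does show that better data alone cannot turn $\Pi_\ell$ into a clock.

We keep modularity for locating the slides, but set the null level from the noise. Let $\theta=2\sigma\sqrt{\ln N}$ and
\begin{equation}
Q_0=\sum_{ij\in E}\big[\min(|z_{i0}|,|z_{j0}|)-\theta\big]\delta(c_i,c_j).
\end{equation}
Maximizing $Q_0$ then reduces to elementary thresholding.

\begin{proposition}\label{prop:locate}
With probability at least $1-2/N$, the unique maximizer of $Q_0$ among partitions into connected sets consists of the slides, with every stable node a singleton. It can be found in time $O(N)$.
\end{proposition}

\begin{proof}
With this probability, $\sigma|\xi_{i0}|<\theta$ for all $i$. By (A1), an edge then has a positive coefficient if it lies within a slide, and a negative one otherwise. The connected components of the positive edges retain all positive terms and no negative ones. No other partition into connected sets does so.
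\end{proof}

From here on, we analyze each true slide separately. Using the detected communities instead adds at most $2/N$ to the probability of error.

\subsection{Selecting the interlayer couplings}

For a coupling vector $w\in\mathbb R^{L+1}$, we define the \textit{phase persistence} of the community as
\begin{equation}
C(w)=e^{2\pi^2\sigma^2|w|^2}\,\big|\langle e^{2\pi\ii w\cdot z_i}\rangle\big| .
\end{equation}
It can be computed from the data whenever $w$ has integer entries on the layers that are still wrapped. The prefactor compensates for noise. We restrict $w$ to the ball
\[
\mathcal B_\eps=\{w:4\pi^2\sigma^2|w|^2\le(1-\eps)\ln n\}.
\]

Put $H=\sqrt{L+1}+2\sqrt{\ln n}=n^{o(1)}$. Gaussian concentration shows that, with probability at least $1-(n+1)/n^2$,
\begin{equation}
\max_i|\xi_i|\le H,\qquad|\langle\xi_i\rangle|\le H/\sqrt n . \label{eq:noise}
\end{equation}
We work on this event below. The next lemma shows that maximizing $C$ selects a coupling that cancels the motion.

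\begin{lemma}\label{lem:key}
W.h.p., the following holds for all finite sets $\mathcal W\subset\mathcal B_\eps$ simultaneously. If some $w\in\mathcal W$ has $|w\cdot g|\le2/n$, then every maximizer $\hat w$ of $C$ on $\mathcal W$ satisfies
\[
|\hat w\cdot g|\le n^{-\eps/5}.
\]
In particular, $\mathcal W$ may depend on the data.
\end{lemma}

\begin{proof}
Let $Z(w)=\langle e^{2\pi\ii w\cdot z_i}\rangle$. Then
\[
\mathbb EZ(w)=e^{-2\pi^2\sigma^2|w|^2}F(w\cdot g).
\]
Both $Z$ and $\mathbb EZ$ are $2\pi\Lambda$-Lipschitz, where $\Lambda=\alpha|g|+\sigma H$. The ball has a net of spacing $1/(n\Lambda)$ with at most
\[
\big[1+n(\alpha D+H\sqrt{\ln n})\big]^{L+1}
\]
points. By (A3), the logarithm of this number is $n^{o(1)}$.

Apply Hoeffding's inequality to the real and imaginary parts of $Z$ at each net point. It follows that $|Z-\mathbb EZ|\le n^{-1/2+o(1)}$ on the whole ball, w.h.p. The prefactor in $C$ is at most $n^{(1-\eps)/2}$, so
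\begin{equation}
\sup_{w\in\mathcal B_\eps}\big|C(w)-|F(w\cdot g)|\big|\le n^{-\eps/2+o(1)} . \label{eq:uniform}
\end{equation}

Since $|F(d)|\ge1-2\pi^2\alpha^2d^2$, the assumed member of $\mathcal W$ has $C\ge1-n^{-\eps/2+o(1)}$, and so does $\hat w$. Also $d=\hat w\cdot g$ lies in $[-D,D]$. Equation~\eqref{eq:uniform} and (A2) give $\kappa\min(d^2,1)\le n^{-\eps/2+o(1)}$. Hence $|d|\le n^{-\eps/4+o(1)}$.
\end{proof}

\section{Results}

We first recover the motion of a community, at low noise and then at arbitrary noise. We then convert that motion into a forecast.

\subsection{Quantifying community motion}

Define the \textit{prediction noise} $\sigma_\ell$ by
\begin{equation}
\sigma_\ell^2=\sigma^2\Big(1+\frac{g_\ell^2}{G_\ell^2}\Big),\qquad G_\ell^2=\sum_{k<\ell}g_k^2 .
\end{equation}
It depends on the current speed relative to earlier speeds, and is unchanged if the whole history is rescaled.

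Suppose that the layers $k<\ell$ have been unwrapped. Let $m=(\langle z_{ik}\rangle)_{k<\ell}$ and $h=m/|m|$. We maximize $C$ over the vectors
\[
w(r)=(-rh,1,0,\dots,0)\in\mathcal B_{\eps/2},
\]
with $r$ a multiple of $1/(n|m|)$, and call the maximizer $\hat r$. We estimate the mean displacement by $\hat r|m|$. We unwrap $y_{i\ell}$ by choosing its representative nearest to $\hat r\,h\cdot z_i$, and proceed to the next layer. Here $h$ is padded with zeros as needed. The cost is polynomial in $n$, $L$, and $\alpha|g|/\sigma$.

\begin{theorem}\label{thm:sharp}
(a) If $8\sigma_\ell^2\ln n\le1-\eps$ for all $\ell\ge1$, this procedure recovers every $z_{i\ell}$ exactly, w.h.p. Conversely, suppose that $8\sigma_\ell^2\ln n\ge1+\eps$ for some $\ell$. For Gaussian patterns, every method using only layers up to $\ell$ then fails to unwrap layer $\ell$ w.h.p., even if it is given $g$ and the earlier unwrapped layers.

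(b) Suppose that the layers before $\ell$ are unwrapped. If $4\pi^2\sigma_\ell^2\le(1-\eps)\ln n$, then $\hat r|m|=\langle a_i\rangle g_\ell+o(1)$ w.h.p. Conversely, suppose that $4\pi^2\sigma_\ell^2\ge(1+\eps)\ln n$. For Gaussian patterns, the wrapped layer $\ell$ is then within total variation distance $o(1)$ of uniform noise independent of the past.
\end{theorem}

\begin{proof}
\textit{Recovery in (b).} Write $G=G_\ell$ and $\rho=g_\ell/G$, and let $q=(g_k)_{k<\ell}/G$. We have $m=\langle a_i\rangle Gq+\sigma\langle\xi_i\rangle$ on these layers, with $\langle a_i\rangle\ge1$ and $G\ge4\sigma$. Equation~\eqref{eq:noise} gives
\begin{equation}
|h-q|\le\frac{2\sigma H}{G\sqrt n}\le\frac H{\sqrt n},\qquad|m|\ge\frac G2 . \label{eq:h}
\end{equation}

The value $r_*=\rho/(h\cdot q)$ satisfies $w(r_*)\cdot g=0$. Since $h\cdot q=1-o(1)$, we have $\sigma^2|w(r_*)|^2=(1+o(1))\sigma_\ell^2$, so $w(r_*)\in\mathcal B_{\eps/2}$. Rounding $r_*$ toward zero onto the grid changes $w\cdot g$ by at most $G/(n|m|)\le2/n$. Lemma~\ref{lem:key} therefore shows that
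\[
d=g_\ell-\hat r\,h\cdot g\quad\text{satisfies}\quad|d|\le n^{-\eps/10}.
\]
Now $\hat r|m|=\langle a_i\rangle(g_\ell-d)+\sigma\hat r\,h\cdot\langle\xi_i\rangle$ and $\sigma|\hat r|\le\sqrt{\ln n}$. The error is at most $\alpha|d|+H\sqrt{(\ln n)/n}=o(1)$.

\textit{Recovery in (a).} The condition in (b) holds for large $n$. Assume inductively that the earlier layers are correct. Then
\begin{align*}
z_{i\ell}-\hat r\,h\cdot z_i={}&\sigma(\xi_{i\ell}-\rho\,q\cdot\xi_i)\\
&+a_id-\sigma(\hat rh-\rho q)\cdot\xi_i .
\end{align*}
The identity
\[
\hat rh-\rho q=\hat r\,[h-(h\cdot q)q]-(d/G)q
\]
and Eq.~\eqref{eq:h} bound the second line by $(\alpha+H)|d|+H^2\sqrt{(\ln n)/n}=o(1)$, uniformly in $i$ and $\ell$.

The first term is a centered Gaussian of variance $\sigma_\ell^2$, defined without reference to the algorithm. The probability that any of these $nL$ terms exceeds $1/2-o(1)$ in magnitude is at most
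\[
2L\,n^{1-(1-o(1))/(1-\eps)}\to0 .
\]
Outside this event every rounding is correct, which completes the induction.

\textit{Converses.} Condition on the earlier unwrapped layers. Each $a_i$ is then Gaussian with variance $\sigma^2/(\sigma^2+G^2)$. The $z_{i\ell}$ are therefore independent Gaussians with variance
\[
s^2=\sigma^2+\frac{\sigma^2g_\ell^2}{\sigma^2+G^2}=(1-o(1))\sigma_\ell^2 ,
\]
where the last step uses (A1).

The most probable unwrapping rounds each phase to its conditional mean. It succeeds with probability $[1-2\bar\Phi(1/(2s))]^n$, where $\bar\Phi$ is the standard Gaussian tail. Under the converse hypothesis in (a), $\bar\Phi(1/(2s))\ge n^{-1/(1+\eps)-o(1)}$, so this probability tends to zero.

For (b), Parseval's identity gives the $\chi^2$ divergence of one wrapped phase from the uniform law:
\[
\chi^2=\sum_{j\ne0}e^{-4\pi^2j^2s^2}\le n^{-1-\eps+o(1)} .
\]
For $n$ independent nodes, the divergence is $(1+\chi^2)^n-1\to0$. The total variation distance tends to zero as well.
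\end{proof}

Between the two thresholds, the layer cannot be unwrapped, but the community's speed can still be measured. Since a forecast needs only the speed, this suggests avoiding unwrapping altogether.

\subsection{Tracking at any noise level}

Let $x_\ell=g_\ell/g_0$. We assume that, for a known $X\ge1$ and all $\ell\ge1$,
\begin{equation}
x_\ell\le2\max_{k<\ell}x_k,\qquad x_\ell\le X . \label{eq:growth}
\end{equation}
The speed may fluctuate arbitrarily, provided that it never more than doubles its previous record.

The earlier wrapped layers now serve as digits for the current one. For $I\subset\{1,\dots,\ell-1\}$ and $r\in[0,2]$, define $w(I,r)$ by
\[
w\cdot z_i=z_{i\ell}-\sum_{k\in I}z_{ik}-rz_{i0}.
\]
We maximize $C$ over sets $I$ with at most $\log_2X$ elements and over multiples $r$ of $1/(n\langle z_{i0}\rangle)$. From the maximizer $(\hat I,\hat r)$ we form
\begin{equation}
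\hat x_\ell=\hat r+\sum_{k\in\hat I}\hat x_k .
\end{equation}
At most $L^{\log_2X}$ sets are examined per layer. Put $\nu=n^{-\eps/6}$.

\begin{theorem}\label{thm:speed}
(a) Suppose that Eq.~\eqref{eq:growth} holds and that
\[
4\pi^2\sigma^2(5+\log_2X)\le(1-\eps)\ln n .
\]
Then w.h.p. $|\ln\hat x_\ell-\ln x_\ell|\le\nu$ for all $\ell$.

(b) Fix $\sigma\ge1/4$, and let $X\ge4n^{3/(\pi^2\sigma^2)}$. There are two histories obeying Eq.~\eqref{eq:growth} that agree except in the last layer, where they differ by a factor of at least $1.4$. For Gaussian patterns, their data distributions are at total variation distance $o(1)$.
\end{theorem}

\begin{proof}
(a) We first show that $x_\ell=r+\sum_{k\in I}x_k$ for some $r\in(0,2]$ and some allowed $I$. Start with the remainder $x=x_\ell$, and stop if $x\le2$.

Otherwise, let $k$ be the first index with $x_k\ge x/2$. Equation~\eqref{eq:growth} gives $1\le k<\ell$ and $x_k\le2\max_{j<k}x_j<x$. The new remainder $x-x_k$ is positive and at most $x/2$. It is also at most $x_k\le2\max_{j<k}x_j$, so the construction can continue using indices below $k$. The indices are therefore distinct. Since the remainder halves at each step, there are at most $\log_2X$ of them.

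Rounding $r$ down to the grid leaves $|w\cdot g|\le2/n$, because $\langle z_{i0}\rangle\ge g_0/2$. Every candidate has $|w|^2\le5+\log_2X$ and thus lies in $\mathcal B_\eps$. By Lemma~\ref{lem:key}, the number $\tilde x_\ell=\hat r+\sum_{k\in\hat I}x_k$ satisfies
\[
|\tilde x_\ell/x_\ell-1|\le n^{-\eps/5}/g_\ell .
\]
The coefficients in $\tilde x_\ell$ and $\hat x_\ell$ are nonnegative. Consequently, $|\ln(\hat x_\ell/\tilde x_\ell)|$ is at most the largest earlier logarithmic error. The errors therefore add from layer to layer without being amplified. Their total is at most $2Ln^{-\eps/5}/\min_\ell g_\ell\le\nu$.

(b) Let $K=\lceil3\log_2n/(\pi^2\sigma^2)\rceil$ and $L=K+1$, and take $x_k=2^k$ for $k\le K$. We choose $x_L$ once from $2^K[1,5/4]$ and once from $2^K[7/4,2]$. Both choices obey Eq.~\eqref{eq:growth}. We bound the distance to uniformity by Fourier series, as in the smoothing of lattices \cite{micciancio}.

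Given layer $0$, each $a_i$ is Gaussian with variance at least $\sigma^2/(2g_0^2)$. Write $x=(x_1,\dots,x_L)$. The conditional density of $(y_{i1},\dots,y_{iL})$ has a Fourier coefficient at $j\in\mathbb Z^L$ of modulus at most
\[
\exp\{-\pi^2\sigma^2[2|j|^2+(j\cdot x)^2]\}.
\]
Replacing $y_{iL}$ by independent uniform noise deletes exactly the coefficients with $j_L\ne0$. By the Parseval and Cauchy--Schwarz inequalities, making this replacement at all nodes changes the data distribution by at most $n\sqrt S/2$ in total variation, where
\[
S=\sum_{j_L\ne0}\exp\{-2\pi^2\sigma^2[2|j|^2+(j\cdot x)^2]\}.
\]

The exponent $\lambda=1/(2\pi^2\sigma^2)$ is less than one, so
\[
S^\lambda\le\sum_{j_L\ne0}e^{-2|j|^2-(j\cdot x)^2}.
\]
For $j_L\ne0$, the integral of $e^{-(j\cdot x)^2}$ over $x_L$ is at most $\sqrt\pi$. Also $\sum_{j\in\mathbb Z}e^{-2j^2}<1.28$. For large $K$, the average of $S^\lambda$ over either interval is therefore at most
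\[
2^{2-K}\sqrt\pi\,(1.28)^{K+1}\le2^{-K/2}.
\]
Each interval thus contains an $x_L$ with $S\le2^{-\pi^2\sigma^2K}$. For these values, $n\sqrt S\le2^{-\pi^2\sigma^2K/6}\to0$. After the replacement, the two data distributions coincide.
\end{proof}

For fixed $\sigma\ge1/4$, the largest speed-up that can always be followed is therefore $n^{\Theta(1/\sigma^2)}$.

Part (a) also tolerates two common features of InSAR data. A delay that is uniform across the slide in a wrapped layer leaves $C$ unchanged. Noise may also be correlated between layers, with a known covariance $\Sigma$ whose eigenvalues are at most $\sigma^2$. In that case we replace $\sigma^2|w|^2$ by $w^{\mathsf T}\Sigma w$ in the definition of $C$, and the same proof applies.

\subsection{Forecasting failure via phase persistence}

We now assume the conditions for recovery in Theorem~\ref{thm:sharp}(a) or Theorem~\ref{thm:speed}(a). Set $\hat f_k=\ln\langle z_{ik}\rangle$ in the first case and $\hat f_k=\ln\hat x_k$ in the second. W.h.p., every $\hat f_k$ is within $\nu$ of $f_k=\ln g_k$, apart from one common additive constant. In the first case this follows from Eq.~\eqref{eq:noise} and (A3).

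At layer $\ell$, choose an even window length $W$ with $2\le W<\ell$. We suppose that the slide follows a perturbed Voight law \cite{voight},
\begin{equation}
f_{\ell-u}=c-p\ln(\tau+u)+b_u,\qquad|b_u|\le\eta, \label{eq:voight}
\end{equation}
for $u=0,\dots,W$. Here $\tau>0$ is the time left until failure. The amplitude $c$, the exponent $p\ge0$, and the perturbations $b_u$ are unknown. The chosen tolerance $\eta$ accounts for effects such as rainfall and time discretization. Steady creep corresponds to $p=0$.

Following set-membership estimation \cite{milanese}, let $J_\eta(f)$ be the set of all $\tau'>0$ for which Eq.~\eqref{eq:voight} holds with some $c'$, $p'\ge0$, and $b'$. Testing a value of $\tau'$ is a linear program in two variables. Our forecast is
\begin{equation}
\hat J=J_{\eta+\nu}(\hat f).
\end{equation}
We write $M=\max(1,2\tau/W)$.

\begin{theorem}\label{thm:forecast}
W.h.p., statements (a) and (b) hold simultaneously for all layers and windows that satisfy Eq.~\eqref{eq:voight}.

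(a) The forecast satisfies
\[
\tau\in J_\eta(f)\subset\hat J\subset J_{\eta+2\nu}(f).
\]

(b) Suppose that $\tau\ge1$, $p>0$, and $\Delta=(\eta+\nu)M^2/p\le1/96$. Then every $\tau'\in\hat J$ satisfies $|\tau'-\tau|\le480\,\Delta\,\tau$.

(c) Consider any forecast that contains $\tau$ with probability at least $1-\delta$ whenever Eq.~\eqref{eq:voight} holds. Even if it is given the noise-free, unwrapped displacements, its expected length is at least $1-\delta$ times the length of $J_\eta(f)$. When $b=0$ and $p>0$, that length is at least $\eta M^2\tau/p$.
\end{theorem}

\begin{proof}
Part (a) follows from the triangle inequality, with the common constant absorbed into $c$.

(b) Let $\tau'\in\hat J$, and put $R=2(\eta+\nu)$. By (a), there are $p'\ge0$ and a constant $c''$ such that
\[
e_u=p'\ln(\tau'+u)-p\ln(\tau+u)-c''
\]
satisfies $|e_u|\le R$ for $0\le u\le W$.

We eliminate $p'$ and $c''$ using the lags $0$, $t$, and $2t$, where $t=\min(\lceil\tau\rceil,W/2)$. Define $Y(v)=\ln(1+2v)/\ln(1+v)$, which lies between $1$ and $2$. With $v=t/\tau$ and $v'=t/\tau'$, direct substitution gives
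\begin{multline}
p\ln(1+v)\,[Y(v')-Y(v)]\\
=e_{2t}-Y(v')e_t+[Y(v')-1]e_0 . \label{eq:three}
\end{multline}
The right side is at most $4R$ in magnitude.

Next,
\[
-\frac{dY}{dv}=\frac{\psi(v)}{(1+v)(1+2v)\ln^2(1+v)},
\]
where $\psi(v)=(1+2v)\ln(1+2v)-2(1+v)\ln(1+v)$. We have $\psi(0)=0$ and
\[
\frac{d\psi}{dv}=2\ln\frac{1+2v}{1+v}\ge\frac{2v}{1+2v},
\]
so $\psi(v)\ge v^2/(1+2v)$. Together with $\ln^2(1+v)\le v^2/(1+v)$, this gives $-dY/dv\ge(1+2v)^{-2}$. Integrating,
\[
|Y(v')-Y(v)|\ge\frac{t\,|\tau'-\tau|}{(\tau+2t)(\tau'+2t)} .
\]

Insert this into Eq.~\eqref{eq:three}, and use $\ln(1+v)\ge t/(\tau+t)$ and $\tau/t\le M$. We obtain
\[
\frac{|\tau'-\tau|}{\tau'+2t}\le\frac{4R(\tau+t)(\tau+2t)}{p\,t^2}\le48\Delta\le\frac12 .
\]
Since $t\le2\tau$, it follows that $|\tau'-\tau|\le96\Delta(\tau+2t)\le480\Delta\tau$.

(c) Every $\tau'\in J_\eta(f)$ is a possible failure time for the same displacement history. The forecast must therefore include each such $\tau'$ with probability at least $1-\delta$. Integrating over $\tau'$ proves the first claim.

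For the second, let $\tau'=(1+\beta)\tau$ with $\beta\ge0$. When $b=0$, this time belongs to $J_\eta(f)$ if, for some $p'$, the function
\[
\phi(u)=p'\ln(\tau'+u)-p\ln(\tau+u)
\]
varies by at most $2\eta$ on $[0,W]$. For $p'=p$, it varies by at most $p\beta$. For $p'=(1+\beta)p$, we have
\[
0\le\frac{d\phi}{du}=\frac{p\beta u}{(\tau'+u)(\tau+u)}\le\frac{p\beta u}{\tau^2},
\]
so it varies by at most $p\beta W^2/(2\tau^2)$. One of these two choices works for every $\beta\le\eta M^2/p$.
\end{proof}

By (a) and (c), the combined cost of noise and wrapping is at most a change of tolerance from $\eta$ to $\eta+2\nu$, and $\nu\to0$. The relative width of the forecast is of order $(\eta/p)M^2$ when this is small and $\nu\le\eta$. In particular, a fixed relative accuracy is available at lead times up to order $W\sqrt{p/\eta}$.

The theorem also gives an alarm rule. For a chosen horizon $\tau_0$, we raise an alarm when $\hat J$ is nonempty and contained in $(0,\tau_0]$. Within the model, w.h.p. every such alarm is followed by failure within $\tau_0$ passes. Steady creep gives $\hat J=(0,\infty)$ and no alarm.

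Finally, the growth conditions continue to hold very close to failure. Equation~\eqref{eq:voight} implies $g_\ell/g_{\ell-1}\le e^{2\eta+p/\tau}$. For $2\eta<\ln2$, this ratio is at most $2$, and hence $\sigma_\ell\le\sqrt5\,\sigma$, whenever
\begin{equation}
\tau\ge\frac{p}{\ln2-2\eta}.
\end{equation}
For the inverse-velocity law $p=1$ with $\eta=0.05$, this is less than two passes before failure. In contrast, the quarter-wavelength limit is reached at a lead time proportional to $e^{c/p}$, which grows without bound with the amplitude of the motion.

\section{Discussion/Conclusion}

Within the model of Eq.~\eqref{eq:model}, the method locates each slide exactly, follows its speed through aliasing, and returns an asymptotically optimal range of failure dates. In the same model, community persistence can remain constant on perfect data. Theorems~\ref{thm:sharp} and \ref{thm:speed} also answer the question of resolution. Spatial resolution enters through the number of nodes in the slide, temporal resolution through the growth in speed per pass, and measurement precision through $\sigma$.

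These guarantees have limits. They are asymptotic, and we have not optimized the constants for communities of a few hundred nodes. The two exponents in Theorem~\ref{thm:speed} differ by a factor of $12/\ln2\approx17$, and its converse is proved only for $\sigma\ge1/4$. We assume one unwrapped reference map and noise that is independent between nodes. The slide must also keep its spatial pattern and remain coherent to the radar, either of which can fail during rapid motion. A seasonal acceleration that imitates Eq.~\eqref{eq:voight} and then stops would produce a false alarm for any forecast based on that law.

We have not analyzed the Mud Creek record, and we claim no improvement on the lead time observed there. The next step is to compute phase persistence from its original wrapped interferograms. Under the model, the maximum of $C$ stays near one, so this calculation would test the assumptions as well as the forecast.

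\begin{thebibliography}{99}
\bibitem{fukuzono} T. Fukuzono, in \textit{Proc. 4th International Conference and Field Workshop on Landslides} (Tokyo, 1985), p.~145.
\bibitem{voight} B. Voight, Nature \textbf{332}, 125 (1988).
\bibitem{intrieri} E. Intrieri, T. Carl\`a, and G. Gigli, Earth-Sci. Rev. \textbf{193}, 333 (2019).
\bibitem{carla} T. Carl\`a \textit{et al.}, Sci. Rep. \textbf{9}, 14137 (2019).
\bibitem{manconi} A. Manconi, Eng. Geol. \textbf{287}, 106094 (2021).
\bibitem{desai} V. D. Desai, F. Fazelpour, A. L. Handwerger, and K. E. Daniels, Phys. Rev. E \textbf{108}, 014901 (2023); arXiv:2212.12038.
\bibitem{desai2} V. D. Desai, A. L. Handwerger, and K. E. Daniels, Nat. Hazards Earth Syst. Sci. \textbf{25}, 4755 (2025).
\bibitem{handwerger} A. L. Handwerger, M.-H. Huang, E. J. Fielding, A. M. Booth, and R. B\"urgmann, Sci. Rep. \textbf{9}, 1569 (2019).
\bibitem{warrick} J. A. Warrick, A. C. Ritchie, K. M. Schmidt, M. E. Reid, and J. Logan, Landslides \textbf{16}, 1201 (2019).
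\bibitem{liu} Y. Liu, J. Bailey, and A. Tordesillas, arXiv:2601.03569.
\bibitem{zhang} R. Zhang, R. Tom\'as, H. Yu, Z. Pang, and W. Zhu, arXiv:2612.47392.
\bibitem{dini} B. Dini, P. Lacroix, and M.-P. Doin, Nat. Hazards Earth Syst. Sci. \textbf{26}, 863 (2026).
\bibitem{bevilacqua} A. Bevilacqua, E. B. Pitman, A. Patra, A. Neri, M. Bursik, and B. Voight, arXiv:1805.11654.
\bibitem{lei} Q. Lei and D. Sornette, arXiv:2603.24081.
\bibitem{lopez} P. L\'opez-Quiroz, M.-P. Doin, F. Tupin, P. Briole, and J.-M. Nicolas, J. Appl. Geophys. \textbf{69}, 1 (2009).
\bibitem{handwerger15} A. L. Handwerger, J. J. Roering, D. A. Schmidt, and A. W. Rempel, Geomorphology \textbf{246}, 321 (2015).
\bibitem{massonnet} D. Massonnet, H. Vadon, and M. Rossi, IEEE Trans. Geosci. Remote Sens. \textbf{34}, 489 (1996).
\bibitem{ferretti} A. Ferretti, C. Prati, and F. Rocca, IEEE Trans. Geosci. Remote Sens. \textbf{39}, 8 (2001).
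\bibitem{teunissen} P. J. G. Teunissen, J. Geod. \textbf{72}, 606 (1998).
\bibitem{ro1} E. Romanov and O. Ordentlich, arXiv:1901.10396.
\bibitem{ro2} E. Romanov and O. Ordentlich, in \textit{Proc. AISTATS} (2022); arXiv:2110.01150.
\bibitem{mucha} P. J. Mucha, T. Richardson, K. Macon, M. A. Porter, and J.-P. Onnela, Science \textbf{328}, 876 (2010).
\bibitem{bassett} D. S. Bassett, E. T. Owens, M. A. Porter, M. L. Manning, and K. E. Daniels, Soft Matter \textbf{11}, 2731 (2015).
\bibitem{micciancio} D. Micciancio and O. Regev, SIAM J. Comput. \textbf{37}, 267 (2007).
\bibitem{milanese} M. Milanese and A. Vicino, Automatica \textbf{27}, 997 (1991).
\end{thebibliography}
\end{document}
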